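\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\newtheorem*{lemma*}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Dd}{\mathbb{D}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\QQ}{\mathcal{Q}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{{\bf Laminarity of limit currents by Euler's formula}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of de Th\'elin's theorem: normalized limits of smooth curves in the unit ball of $\Cc^2$, with genus controlled by area, are laminar currents. It consists in applying Euler's formula to the lift of a randomly translated grid.
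\end{abstract}

\noindent Keywords: laminar currents, limits of curves, Euler characteristic.\\
AMS: 32U40, 32H50.

\section*{{\bf Introduction}}

Consider analytic curves $C_n$ in the unit ball $B$ of $\Cc^2$. Under a uniform area bound, their limits are again curves, by Bishop's theorem \cite{B}. Without such a bound, Wermer's examples show that a limit may contain no holomorphic disc (see \cite{DS}). De Th\'elin \cite{dT1} found that controlling the genus is enough to recover discs. The limit is then laminar in the sense of Bedford, Lyubich and Smillie \cite{BLS}: it is a superposition of discs which do not cross. Our aim is to give a simpler proof of this result.

\begin{theorem*}[de Th\'elin]
Let $C_n$ be smooth analytic curves in $B$, of finite area $A_n$ and of genus $G_n=O(A_n)$. If the currents $T_n=[C_n]/A_n$ tend to a current $T$, then $T$ is laminar in $B$.
\end{theorem*}

Curves are closed in $B$. They need not be connected, the genus being the sum of the genera of the components, and they need not extend beyond $\overline B$.

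For algebraic curves, statements of this kind come from the Riemann--Hurwitz formula (see \cite{BLS}, \cite{Duj1} and the survey \cite{Duj2}). In the ball, the difficulty is that linear projections are not proper. The only earlier proof we know is that of \cite{dT1}, taken up again in \cite{dT3}. It first modifies the curves to bound their number of boundary components. It then tiles the complement of a family of squares by crosses, sorts and prunes the components above the crosses with the isoperimetric inequality, and estimates their adjacencies with a covering theorem of Ahlfors. This is done for four families of squares.

None of these steps is needed here. We lift a whole square grid to the curve and count the faces of the lift by Euler's formula. The number of boundary components never enters: we only need the number of faces which reach the boundary, and each of those has a definite area. The other terms of the formula are evaluated by averaging over translations of the grid. Finally, we choose the projection from the limiting distribution of the tangent lines of $C_n$. One projection then recovers all of $T$, where \cite{dT3} iterates over several.

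The closest argument is Duval's proof \cite{Duv} of Ahlfors' islands theorem (see also \cite{dT2}). From it we take the idea of lifting a graph, moved so as to meet the boundary rarely, and of producing islands by the Euler characteristic and the maximum principle. The use of Lelong's inequality and of the coarea formula in a spherical shell, and the elimination of ramified islands by their area, come from \cite{dT1}. An average over translated grids occurs in \cite{dT3}, after the islands have been counted, for the extension to higher dimensions. Taking limits of graphs over finer and finer squares is the method of \cite{BLS}, \cite{Duj1} and \cite{dT1}.

The first section contains the definitions, the main estimate and two classical tools. In the second we prove the estimate and deduce the theorem.

\section{{\bf Preliminaries}}

\subsection{{\bf Laminar currents}}

We write $(z,w)$ for unitary coordinates, with $z=x+iy$, and we also regard $z$ as a projection. The \emph{graph} of a holomorphic function $w=f(z)$ is denoted by $\Delta_f$. The definitions are those of \cite{dT1}. As there, the base of a bidisc may be a square (see also the final remark).

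\begin{definition}
A current is {\bf laminated} in a bidisc if it has the form $\int[\Delta_a]\,d\lambda(a)$, for a family of disjoint graphs $\Delta_a$ over the base and a positive measure $\lambda$ on a transversal.
\end{definition}

\begin{definition}
A current is {\bf laminar} if it is a countable sum of laminated currents whose graphs are compatible: any two are disjoint or intersect along a disc.
\end{definition}

For an open square or disc $Q\subset\Cc$, let $\HH_Q$ be the set of holomorphic functions $f$ on $Q$ with $\Delta_f\subset B$, with the topology of locally uniform convergence. It is compact and metrizable by Montel's theorem. Indeed a graph contained in $\overline B$ is contained in $B$, because $|z|^2+|w|^2$ is strictly subharmonic on every smooth curve.

\subsection{{\bf Outline of the proof}}

On a curve, let $\mu$ be the measure defined by $dx\wedge dy$, that is, the area of the projection counted with multiplicity. The theorem will follow from an estimate on a single curve.

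\begin{proposition*}
Let $C$ be a smooth curve in $B$ of finite area $A$ and finite genus $G$. Given $0<\rho<1$ and $0<r\leq1$, let $E$ be the set of points $p\in C\cap\rho B$ through which $C$ contains no graph over the disc $D(z(p),r)$. Then
$$\mu(E)\leq c\,(rA+r^2G),$$
where $c$ depends only on $\rho$.
\end{proposition*}

The set $E$ is open in $C$ by Montel's theorem, hence measurable.

The idea is the following. Above a grid of mesh $h$, a piece $\Sigma$ of the curve carries on average $\mu(\Sigma)/h^2$ crossing points. Euler's formula gives almost as many faces. Most faces cover a square, so their $\mu$-measure is a positive integer multiple of $h^2$. There is room for that many only if nearly all of them are graphs and nearly fill $\Sigma$.

\subsection{{\bf Euler's formula and Lelong's inequality}}

To keep the word graph for holomorphic graphs, we call \emph{network} a finite one-dimensional complex $\Gamma$, piecewise smoothly embedded in the interior of a surface $M$. Its \emph{faces} are the components of $M\setminus\Gamma$ whose closure meets $\Gamma$.

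\begin{lemma*}
Let $M$ be a compact orientable surface with boundary, of genus at most $G$. A network $\Gamma$ in $M$ has at least $-\chi(\Gamma)-2G$ faces.
\end{lemma*}

\begin{proof}
Discard the components of $M$ which miss $\Gamma$, and cap each boundary circle with a disc. This does not change the number $F$ of faces, and gives a closed surface $\widehat M$ with $\chi(\widehat M)\geq-2G$. The complement of an open regular neighbourhood of $\Gamma$ consists of $F$ connected surfaces with nonempty boundary, each of Euler characteristic at most $1$. Hence $\chi(\widehat M)\leq\chi(\Gamma)+F$.
\end{proof}

We shall also use Lelong's inequality \cite{L}: \emph{a closed analytic curve in a ball of radius $\delta$, passing through the centre, has area at least $\pi\delta^2$.}

\section{{\bf Proof of the theorem}}

The first three paragraphs prove the proposition. The last one passes to the limit.

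\subsection{{\bf Lifting a grid}}

Put $\delta=(1-\rho)/4$. By the coarea formula, the integral over $t$ of the length of $C\cap t\partial B$ is at most $A$. Using Sard's theorem, we can therefore choose $t\in(\rho,\rho+\delta)$ and $s\in(1-\delta,1)$ such that
$$\Sigma=C\cap t\overline B\qquad\mbox{and}\qquad M=C\cap s\overline B$$
are compact surfaces with smooth boundary, and $\partial\Sigma$ has length at most $A/\delta$. Note that $t+2\delta<s$.

Let $h=4r$. For $\tau\in[0,h)^2$, consider the grid formed by the horizontal and vertical lines through the nodes $\tau+h\Zz^2$. Let $\Gamma$ be the set of points of $\Sigma$ above this grid.

For almost every $\tau$, by Sard's theorem, the lines of the grid are regular levels of $x$ or $y$, both on $C$ and on $\partial\Sigma$, and no node lies in $z(\partial\Sigma)$. Fix such a $\tau$. Then $z$ is a local diffeomorphism of $C$ at each point of $\Gamma$. Since a circle does not immerse in a line, each line lifts in $\Sigma$ to finitely many disjoint arcs with both ends on $\partial\Sigma$. Let $N$ be the total number of these arcs, and $V$ the number of points of $\Sigma$ above the nodes. Exactly two arcs cross at each of these points, and the arcs meet nowhere else. So $\Gamma$ is a network in $M$, with
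$$\chi(\Gamma)=N-V.$$
By the lemma, it has at least $V-N-2G$ faces in $M$.

\subsection{{\bf Lower bound for the number of islands}}

Suppose that a face meets $\partial M$. It is connected and its closure meets $t\overline B$, so it contains a point $q$ of norm $t+\delta$. The open ball $B(q,\delta)$ lies in $sB$ and misses $\Gamma$. The face therefore contains the component of $C\cap B(q,\delta)$ through $q$, and has area at least $\pi\delta^2$ by Lelong's inequality. Faces are disjoint, so at most $A/\delta^2$ of them meet $\partial M$. Call the others {\bf islands}. Their number $I$ satisfies
\begin{equation}\label{count}
I\geq V-N-2G-A/\delta^2.
\end{equation}

An island $U$ is a relatively compact domain of $C$, with nonempty boundary contained in $\Gamma$. By the maximum principle for $|z|^2+|w|^2$, it lies in $\Sigma$. As it misses $\Gamma$, its projection misses the grid, and lies in a single open square $Q$. Since $\partial U$ projects into the grid, $z:U\to Q$ is proper. It is thus a branched covering, of some degree $d\geq1$, and $\mu(U)=dh^2$. If $d=1$, then $U$ is a graph over $Q$, and we call it a {\bf good island}.

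Let $I_1$ be the number of good islands and $R$ their complement in $\Sigma$. The other islands lie in $R$ and have degree at least $2$, so $h^2(I-I_1)\leq\mu(R)/2$. Since $h^2I_1=\mu(\Sigma)-\mu(R)$, this gives $\mu(R)\leq2(\mu(\Sigma)-h^2I)$. By (\ref{count}),
\begin{equation}\label{defect}
\mu(R)\leq2\big(\mu(\Sigma)-h^2V\big)+2h^2\big(N+2G+A/\delta^2\big).
\end{equation}

\subsection{{\bf Averaging over the grids}}

Let $E_\tau$ be the set of $p\in E$ such that $D(z(p),r)$ lies in a square of the grid. By the definition of $E$, such a point belongs to no good island. Hence $E_\tau\subset R$, and (\ref{defect}) bounds $\mu(E_\tau)$.

Denote by a bar the mean over $\tau\in[0,h)^2$. A given point of $E$ belongs to $E_\tau$ for a proportion $(1-2r/h)^2=1/4$ of the translations, so
$$\overline{\mu(E_\tau)}=\tfrac14\,\mu(E).$$
As $\tau$ varies, the nodes sweep the plane exactly once. The change of variables formula gives
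$$h^2\,\overline V=\int_{\Cc}\#\{p\in\Sigma:\ z(p)=u+iv\}\,du\,dv=\mu(\Sigma).$$
Likewise, $2N$ is the number of points of $\partial\Sigma$ above the lines of the grid, so
$$2h\,\overline N=\int_{\partial\Sigma}|dx|+\int_{\partial\Sigma}|dy|\leq2A/\delta.$$
The first term on the right of (\ref{defect}) thus has mean zero, and we obtain
$$\tfrac14\,\mu(E)\leq2hA/\delta+2h^2\big(2G+A/\delta^2\big).$$
As $h=4r$ and $r\leq1$, the proposition is proved.\qed

\subsection{{\bf Passage to the limit}}

\paragraph{Choice of the projection.}
Let $\nu_n$ be the probability measure on $\Pp^1$ obtained by pushing forward the normalized area of $C_n$ by the tangent direction. After extraction, $\nu_n$ tends to a probability measure $\nu$. It has at most countably many atoms, so we can choose unitary coordinates in which the vertical direction is not one of them. Identifying a direction with its slope $\sigma=dw/dz\in\Cc\cup\{\infty\}$, we have $\nu(\{\infty\})=0$.

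\paragraph{Construction of the laminated currents.}
Let $\QQ$ be the family of open dyadic squares contained in the unit disc $\Dd$, and $\QQ_k$ the finite subfamily of those of side at least $2^{-k}$. Call \emph{sheet} of $C_n$ a graph contained in $C_n$ over a square of $\QQ$. If two sheets meet, their squares are nested. As $C_n$ is smooth, the sheets agree near a common point, and so one contains the other by analytic continuation. Consequently each sheet lies in a maximal one, and maximal sheets are disjoint.

For $Q\in\QQ$, let $\lambda_{n,Q}$ be the measure on $\HH_Q$ which gives mass $1/A_n$ to each maximal sheet of $C_n$ with base $Q$. Its total mass is at most $1/\mathrm{area}(Q)$. After a diagonal extraction, $\lambda_{n,Q}$ converges weakly to a measure $\lambda_Q$, for every $Q$. Set
$$T_Q=\int[\Delta_f]\,d\lambda_Q(f).$$

Let $Q'\subset Q$, possibly equal, and let $f$ and $g$ be in the supports of $\lambda_Q$ and $\lambda_{Q'}$. They are limits of functions $f_n$ and $g_n$ defining sheets of $C_n$. On $Q'$, each $f_n-g_n$ vanishes everywhere or nowhere. By Hurwitz's theorem, the same holds for $f-g$. So all the graphs in these supports are compatible. In particular those over a given $Q$ are disjoint, and are parametrized by their value at the centre of $Q$. Thus $T_Q$ is laminated in $Q\times\Dd$. It remains to see that $T=\sum T_Q$.

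\paragraph{Identification of the sum.}
Let $\varphi$ be a positive test $(1,1)$-form, supported in some $\rho B$ with $\rho<1$. We scale it so that on every curve it is at most the area form. Let $\theta:\Pp^1\to[0,1]$ be continuous and zero near $\infty$. For a smooth curve $Y$, put
$$J(Y)=\int_Y\theta(\sigma)\,\varphi.$$
Where $\sigma$ is finite, the area form of $Y$ is $(1+|\sigma|^2)\,dx\wedge dy$. Hence on $Y$
\begin{equation}\label{dom}
0\leq\theta(\sigma)\,\varphi\leq K\,dx\wedge dy,
\end{equation}
with $K$ depending only on $\theta$. By dominated convergence, $f\mapsto J(\Delta_f)$ is continuous on each $\HH_Q$.

Apply the proposition to $C_n$ with $r=2^{1-k}$, where $k\geq1$. For $\mu$-almost every $p\in(C_n\cap\rho B)\setminus E$, the point $z(p)$ lies in an open dyadic square of side $2^{-k}$. This square is contained in $D(z(p),r)$. So $p$ lies in a sheet over it, and hence in a maximal sheet with base in $\QQ_k$. By (\ref{dom}) and the hypothesis $G_n=O(A_n)$,
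$$0\leq\frac{J(C_n)}{A_n}-\sum_{Q\in\QQ_k}\int J(\Delta_f)\,d\lambda_{n,Q}(f)\leq\frac{K\mu(E)}{A_n}\leq K'2^{-k},$$
with $K'$ independent of $n$ and $k$. On the other hand, by the definition of $\nu_n$,
$$0\leq\langle T_n,\varphi\rangle-\frac{J(C_n)}{A_n}\leq\int(1-\theta)\,d\nu_n.$$
Add these inequalities, let $n\to\infty$, and then let $k\to\infty$:
$$0\leq\langle T,\varphi\rangle-\sum_{Q\in\QQ}\int J(\Delta_f)\,d\lambda_Q(f)\leq\int(1-\theta)\,d\nu.$$
Finally, let $\theta$ increase to $1$ on $\Cc$. The right side tends to $\nu(\{\infty\})=0$. A graph has finite slope everywhere, so monotone convergence gives
$$\langle T,\varphi\rangle=\sum_{Q\in\QQ}\langle T_Q,\varphi\rangle.$$
In particular the sum of the $T_Q$ has locally finite mass in $B$. Positive test forms span all test $(1,1)$-forms, so $T=\sum T_Q$, and $T$ is laminar in $B$.\qed

\begin{remark*}
The decomposition also gives the usual variants of the definition. By compatibility, $\sum_{Q\in\QQ_k}T_Q$ is laminated above each dyadic square of side $2^{-k}$. These currents increase to $T$, and $T$ has no mass above the dyadic lines, since no graph has. This is laminarity as defined in \cite{dT3}.

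One may also require round bidiscs contained in $B$. Over a compact part of $Q$, the graphs of $\HH_Q$ have bounded slopes and stay away from $\partial B$, by compactness. Over any small enough disc $D$ around a point of $Q$, they therefore split, according to their value at the centre, into finitely many families each lying in a round bidisc $D\times D'\subset B$. It suffices to fill $Q$, up to a null set, with disjoint such discs $D$, by Vitali's covering theorem.
\end{remark*}

\begin{thebibliography}{99}

\bibitem{BLS} E. Bedford, M. Lyubich and J. Smillie, \emph{Polynomial diffeomorphisms of $\Cc^2$. IV: The measure of maximal entropy and laminar currents}, Invent. Math. {\bf 112} (1993), 77--125.

\bibitem{B} E. Bishop, \emph{Conditions for the analyticity of certain sets}, Michigan Math. J. {\bf 11} (1964), 289--304.

\bibitem{dT1} H. de Th\'elin, \emph{Sur la laminarit\'e de certains courants}, Ann. Sci. \'Ecole Norm. Sup. {\bf 37} (2004), 304--311; arXiv:math/0210474.

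\bibitem{dT2} H. de Th\'elin, \emph{Une d\'emonstration du th\'eor\`eme de recouvrement de surfaces d'Ahlfors}, Enseign. Math. {\bf 51} (2005), 203--209; arXiv:math/0503136.

\bibitem{dT3} H. de Th\'elin, \emph{Un crit\`ere de laminarit\'e locale en dimension quelconque}, arXiv:math/0512028.

\bibitem{Duj1} R. Dujardin, \emph{Laminar currents in $\Pp^2$}, Math. Ann. {\bf 325} (2003), 745--765.

\bibitem{Duj2} R. Dujardin, \emph{Geometric methods in holomorphic dynamics}, Proc. Int. Cong. Math. 2022, Vol. 5, 3460--3482; arXiv:2109.04185.

\bibitem{Duv} J. Duval, \emph{Sur la th\'eorie d'Ahlfors des surfaces}, arXiv:1311.1589.

\bibitem{DS} J. Duval and N. Sibony, \emph{Polynomial convexity, rational convexity, and currents}, Duke Math. J. {\bf 79} (1995), 487--513.

\bibitem{L} P. Lelong, \emph{Propri\'et\'es m\'etriques des vari\'et\'es analytiques complexes d\'efinies par une \'equation}, Ann. Sci. \'Ecole Norm. Sup. {\bf 67} (1950), 393--419.

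\end{thebibliography}

\end{document}
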